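\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\usepackage{setspace}
\usepackage{microtype}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\Xh}{\widehat X}

\title{\textbf{Kelly, Zipf and \\ the Exact Price of Avoiding ``Fragility''}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\begin{abstract}
Must efficient systems be fragile? For the multiplicative growth of wealth, we turn this suggestion of Bouchaud into two exact laws. Call \emph{efficiency} the long-run growth rate of a strategy divided by that of the Kelly portfolio. If the ratio of wealth to its record has long-run density $p$, the highest possible efficiency is $(\int_0^1\sqrt p)^2$, the squared Hellinger affinity between the drawdown distribution and Zipf's law. If instead one prescribes the distribution of the sizes of drawdown episodes, the highest efficiency is $1/(1+H)$, where $H$ is the relative entropy with respect to the scale-free law $ds/s^2$. Both bounds hold for arbitrary dynamic strategies, and both are attained in every viable continuous market with unbounded growth, however rough or multifractal its volatility. The first bound extends to markets with jumps. The known optimal growth rate under a drawdown floor is a special case of each law. It follows that an efficiency loss $\varepsilon$ forces a Zipf law up to drawdown factors of order $1/\varepsilon$, and that no Lipschitz penalty on the percentage drawdown changes the Zipf exponent.
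\end{abstract}
\onehalfspacing

\emph{L'avarice perd tout en voulant tout gagner}

Jean de La Fontaine, La Poule aux \oe ufs d'or (1668)

\section*{Prologue: putting a price on resilience}

The guiding conjecture of Bouchaud's essay on Mandelbrot (Bouchaud 2026a) is that the pursuit of efficiency can drive a system towards a critical state, where losses are scale-free. The essay presents this as a possibility, supported by analogies and toy models. But a toy model only shows that \emph{one} efficient design is fragile. Could a cleverer design keep the efficiency and discard the power law?

We answer this question for an investor who compounds wealth in a given market. The competing designs are all trading strategies, with any number of assets and any dependence on the past. The answer is no: removing any part of the power law costs growth, and in continuous markets the minimal cost has a closed form that contains no market parameter.

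\section{What is fragility? An operational definition}

We work on a filtered probability space satisfying the usual conditions, with wealth measured in units of cash. Four ingredients are needed.

\begin{itemize}
\item {(i) A market and its strategies.}

The market is summarized by its Kelly (num\'eraire) portfolio $\Xh>0$, a c\`adl\`ag process with $\Xh_0=1$. We assume throughout that
\begin{equation}\label{eq:ass}
Y=1/\Xh\ \text{ is a local martingale},\qquad \Xh_t\to\infty,\qquad \Xh_t\ge \Xh_{t-}/b
\end{equation}
for some constant $b\ge1$. A \emph{strategy} is a strictly positive c\`adl\`ag process $X$, with $X_0=1$, such that $Z=XY$ is a supermartingale. This allows fees and consumption. The jumps of $X$, and the upward jumps of $\Xh$, are unrestricted. The \emph{continuous case} is the one where $\Xh$ and $X$ are continuous and $XY$ is a local martingale.

Suppose that prices are continuous semimartingales, that there is no arbitrage of the first kind, and that some wealth process tends to infinity. Then $\Xh$ exists, \eqref{eq:ass} holds, and all positive self-financing wealth processes belong to the continuous case (Kardaras, Ob\l\'oj \& Platen 2017). In discrete time, the martingale property of $Y$ is the first-order condition at an interior Kelly optimum.

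\item {(ii) A market clock, and efficiency.}

Let $L=\int dY/Y_-$, with continuous martingale part $L^c$, and put
\[
G_t=\tfrac12\langle L^c\rangle_t+\sum_{s\le t}\big(\Delta L_s-\log(1+\Delta L_s)\big),
\qquad\text{so that}\qquad \log\Xh=G-L .
\]
Lemma \ref{lem:clock} below shows that $G_t\to\infty$ and $\log\Xh_t/G_t\to1$. The \emph{efficiency} of $X$ is
\[
\rho_t=\frac{\log M_t}{G_t},\qquad M_t=\sup_{s\le t}X_s .
\]
Upper bounds on $\rho_t$ apply a fortiori to $\log X_t/G_t$. In a diffusion model, $dG/dt$ is half the squared maximal Sharpe ratio. If that ratio is constant, $G$ is proportional to calendar time, whatever the volatility does. For a geometric Brownian motion run in multifractal trading time, $G$ is proportional to the trading time.

\item {(iii) Time under water.}

Let $V=X/M\in(0,1]$. In the continuous case, the empirical drawdown law is
\[
\nu_t=\Gamma_t/G_t,\qquad \Gamma_t(g)=\int_0^t g(V_s)\,dG_s .
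\]
A jump is spread over the levels that it crosses. For $0\le\theta\le1$ set
\[
Y^\theta=Y_-+\theta\Delta Y,\qquad U^\theta=\frac{Z_-+\theta\Delta Z}{M_-Y^\theta},\qquad \ell^\theta=\frac{\Delta Y}{Y^\theta}.
\]
Then $U^\theta$ moves monotonically from $V_-$ to $X/M_-$, and $\int_0^1(1-\theta)(\ell^\theta)^2d\theta=\Delta G$. The general definition is
\[
\Gamma_t(g)=\tfrac12\int_0^tg(V_s)\,d\langle L^c\rangle_s+\sum_{s\le t}\int_0^1g(U_s^\theta)(1-\theta)(\ell_s^\theta)^2\,d\theta .
\]
Thus $\nu_t$ is a probability measure on the compact space $[0,\infty]$, and we use weak convergence. A jump charges $[0,a]$, $a<1$, only if $V\le a$ just before or just after it. Only record-breaking jumps charge $(1,\infty]$. The uniform law on $[0,1]$ is \emph{Zipf's law}: the drawdown factor $M/X$ exceeds $x$ with probability $1/x$.

\item {(iv) Avalanches.}

In the continuous case let $D=M/X-1$, the gain needed to recover. An \emph{avalanche} is an excursion of $D$ away from $0$, and its size is the maximum of $D$ on it. Put
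\[
\mu_t=\frac1{\log M_t}\sum_{\text{avalanches ended by }t}\delta_{\text{size}},\qquad \zeta(ds)=\frac{ds}{s^2}.
\]
Convergence of $\mu_t$ is tested on continuous functions on $(0,\infty]$ that vanish near $0$.
\end{itemize}

\section{A short timeline: from one strategy to all of them}

\subsection{1950s--1990s: power laws from optimization}
Mandelbrot (1953) derived a Zipf law by maximizing information per unit cost, an idea that returns in the ``highly optimized tolerance'' of Carlson \& Doyle (1999). Maslov \& Zhang (1999) considered constant investment fractions and i.i.d.\ returns. They found power-law drawdowns, whose cumulative tail exponent equals one at the optimum of Kelly (1956). That the avalanches of a Brownian Kelly portfolio follow $\zeta$ can be read off classical drawdown formulas (Lehoczky 1977).

\subsection{1993--2017: the hard floor}
Grossman \& Zhou (1993) and Cvitani\'c \& Karatzas (1995) optimized growth under the constraint $V\ge a$, and Cherny \& Ob\l\'oj (2013) treated nonlinear floors. The closest result to ours is that of Kardaras, Ob\l\'oj \& Platen (2017): in any continuous market, the best efficiency under $V\ge a$ is $1-a$. The main tool in this line of work is the transformation of Az\'ema \& Yor (1979); see Carraro, El Karoui \& Ob\l\'oj (2012). In discrete time the Grossman--Zhou rule need not be optimal (Klass \& Nowicki 2005), and Hsieh (2026) gives a finite-horizon Bellman recursion.

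\subsection{2015--2026: softer criteria}
Busseti, Ryu \& Boyd (2016) control a drawdown probability for constant bets. Angoshtari, Bayraktar \& Young (2015), Brinker (2021) and Sekine \& Wunsch (2026) minimize the expected time spent beyond one drawdown threshold in specific diffusion models. Bouchaud (2026b) reviews further models of fragile optimization. To our knowledge, the best growth compatible with an arbitrary drawdown law, or with an arbitrary avalanche law, has not been determined before, even in the Black--Scholes model.

\section{From metaphor to theorem: two exact frontiers}

For a probability measure $\nu$ on $[0,\infty]$, let $p$ be the density of its absolutely continuous part and put
\[
F(\nu)=\Big(\int_0^1\sqrt{p(u)}\,du\Big)^2,\qquad \kappa=\nu((1,\infty]).
\]
For a measure $\mu=r\zeta$ on $(0,\infty]$, put
\[
H(\mu)=\int h(r)\,d\zeta,\qquad h(x)=x\log x-x+1,
\]
and set $H(\mu)=\infty$ if $\mu$ has no density. Limit points are taken along arbitrary sequences $t_n\to\infty$. No stationarity is assumed.

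\begin{theorem}[Time under water]\label{th:1}
For every strategy, almost surely, every limit point $(\rho,\nu)$ of $(\rho_t,\nu_t)$ satisfies
\[
\rho\le\kappa+F(\nu).
\]
In the continuous case $\kappa=0$.
\end{theorem}

\begin{theorem}[Avalanches]\label{th:2}
In the continuous case, almost surely, every limit point $(\rho,\mu)$ of $(\rho_t,\mu_t)$ with $\rho>0$ satisfies
\[
\rho\le\frac1{1+H(\mu)}.
\]
\end{theorem}

\begin{theorem}[Both frontiers are attained]\label{th:3}
Let $\Xh$ be continuous. The following almost sure limits are achieved by self-financing strategies that trade only cash and $\Xh$.
\begin{itemize}
\item[(a)] For any probability measure $\nu$ on $[0,1]$: $\nu_t\to\nu$ and $\log X_t/G_t\to F(\nu)$.
\item[(b)] For any $\mu$ with $H(\mu)<\infty$: $\mu_t\to\mu$ and $\log X_t/G_t\to1/(1+H(\mu))$.
\end{itemize}
\end{theorem}

When $p$ is positive and Lipschitz, the strategy in (a) is explicit. It invests in $\Xh$ the fraction of wealth
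\begin{equation}\label{eq:rule}
\frac{1}{V\sqrt{p(V)}}\int_0^V\sqrt{p(u)}\,du .
\end{equation}
For $p(u)=\gamma u^{\gamma-1}$, the same formulas give the fraction $2/(1+\gamma)$ and the efficiency $4\gamma/(1+\gamma)^2$, the familiar values for fractional Kelly betting.

\section{From frontiers to consequences: why Zipf's law is hard to escape}

In this section, $\varepsilon=1-\rho$ is the efficiency loss at a limit point.

\subsection{Almost efficient means almost critical}

\begin{corollary}\label{cor:tail}
For every strategy and every $x>1$,
\begin{equation}\label{eq:tail}
\Big|\sqrt{x\,\nu([0,1/x])}-\sqrt{1-\kappa}\Big|\le\sqrt{\varepsilon x}.
\end{equation}
In particular, if $\varepsilon=0$, then $\nu$ has constant density $1-\kappa$ on $[0,1]$. In the continuous case with $\rho>0$, for every $s>0$,
\begin{equation}\label{eq:aval}
\Big|\sqrt{s\,\mu((s,\infty])}-1\Big|\le\sqrt{\varepsilon s/(1-\varepsilon)} .
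\end{equation}
\end{corollary}

\begin{proof}
Let $a=1/x$ and write $\nu([0,a])=(1-\kappa)\sin^2\alpha$ and $a=\sin^2\alpha'$, with angles in $[0,\pi/2]$. Cauchy--Schwarz on $[0,a]$ and on $(a,1]$ gives
\begin{equation}\label{eq:cos}
F(\nu)\le(1-\kappa)\cos^2(\alpha-\alpha').
\end{equation}
By Theorem \ref{th:1}, $\varepsilon\ge(1-\kappa)\sin^2(\alpha-\alpha')\ge(1-\kappa)(\sin\alpha-\sin\alpha')^2$, which is \eqref{eq:tail}. Jensen's inequality on $(s,\infty)$ gives $sH(\mu)\ge h(s\,\mu((s,\infty]))$. Since $h(y)\ge(\sqrt y-1)^2$, Theorem \ref{th:2} yields \eqref{eq:aval}.
\end{proof}

So $\varepsilon$ acts as a distance to a critical point: in the continuous case, both power laws hold, with their exact amplitudes, on all scales much smaller than $1/\varepsilon$. With jumps the amplitude is $1-\kappa$, which is at least the limiting share of the clock that accrues outside record-breaking jumps.

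The case $\varepsilon=0$ extends the Maslov--Zhang exponent to \emph{every} asymptotically optimal strategy, without independence assumptions. It also has an evolutionary reading. An investor whose wealth relative to a Kelly competitor decays subexponentially in $G$ has $\rho=1$, and therefore obeys Zipf's law.

\subsection{The floor, and what lies beyond it}
Consider the continuous case, and allow a fraction $\varpi\le a$ of market time to be spent with $V\le a$. By \eqref{eq:cos}, and by Theorem \ref{th:3} applied to a two-valued density, the best efficiency is exactly
\[
\Big(\sqrt{a\varpi}+\sqrt{(1-a)(1-\varpi)}\Big)^2 .
\]
At $\varpi=0$ we recover the value $1-a$ of Kardaras, Ob\l\'oj \& Platen. The gain from tolerance is of order $\sqrt\varpi$. Forbidding drawdowns beyond $20\%$ leaves $20\%$ of the Kelly growth, whereas allowing them $5\%$ of the time leaves just over $40\%$.

The floor is also a special case of Theorem \ref{th:2}, since $r=\mathbf 1_{(0,s_*]}$ has $H=1/s_*$ and $s_*/(1+s_*)=1-a$ for $a=1/(1+s_*)$. The exponentially cut-off law $r(s)=e^{-s/s_*}$ turns out to have the same price, $H=1/s_*$.

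The mean drawdown factor $\chi=\int\nu(du)/u$ plays the role of a susceptibility. For $\varepsilon>0$, Cauchy--Schwarz gives
\[
1-\varepsilon\le(1+\varepsilon\chi)\int_0^1\frac{u\,du}{u+\varepsilon}\le1+\varepsilon\chi-\varepsilon\log(1+1/\varepsilon),
\]
so $\chi\ge\log(1/\varepsilon)-1$. The uniform law on $[\varepsilon,1]$ shows that this divergence is sharp up to an additive constant.

\subsection{Self-organization: penalties do not move the exponent}
Real investors dislike drawdowns and are not Kelly bettors. Does this take them away from criticality?

\begin{corollary}
In the continuous case, let $c\ge0$ be Lipschitz on $[0,1]$ with $c(1)=0$, and let $\Lambda\in(0,1]$ be the unique solution of
\[
\int_0^1\frac{du}{\Lambda+c(u)}=1 .
\]
Every strategy satisfies $\limsup_t\big(\log X_t/G_t-\int c\,d\nu_t\big)\le\Lambda$, and the rule \eqref{eq:rule} with $p_c\propto(\Lambda+c)^{-2}$ attains this value. Whenever the objective converges to $\Lambda$, $\nu_t$ converges to the law with density $p_c$. Under this law, $M/X>x$ has probability $\sim p_c(0)/x$ as $x\to\infty$, with $p_c(0)>0$.
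\end{corollary}

\begin{proof}
The solution $\Lambda$ exists because $\int_0^1du/c=\infty$. Cauchy--Schwarz gives $F(\nu)\le\int(\Lambda+c)p\le\Lambda+\int c\,d\nu$, with equality throughout only for the law $p_c$. Apply Theorem \ref{th:1} to every limit point, and Theorem \ref{th:3}(a) for attainment.
\end{proof}

For example, the penalty $c(u)=\gamma(1-u)$ on the average percentage drawdown gives $\Lambda=\gamma/(e^\gamma-1)$. The exponent is one for every $\gamma$, with no tuning.

\section{The first mechanism: concavity along a jump}

We now prove Theorem \ref{th:1}. The scheme is the verification argument of stochastic control, carried out for a whole family of test functions at once. We write $\mathcal E$ for the stochastic exponential. We often use Ville's inequality: a positive local supermartingale started at $1$ ever exceeds $e^x$ with probability at most $e^{-x}$. In particular, its paths are bounded.

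\begin{lemma}\label{lem:clock}
Almost surely, $G_t\to\infty$ and $\log\Xh_t/G_t\to1$.
\end{lemma}

\begin{proof}
We have $-1<\Delta L\le b-1$, so $[L]\le2b^2G$ by Taylor's formula. For $|\lambda|\le1/(2b)$, it follows that $\log\mathcal E(\lambda L)\ge\lambda L-\lambda^2[L]\ge\lambda L-2\lambda^2b^2G$. Ville's inequality gives $|L|\le2|\lambda|b^2G+O(1)$ for each such $\lambda\ne0$. Since $G-L\to\infty$, both claims follow.
\end{proof}

\subsection{A finite-horizon inequality}
Let $\mathcal Q$ be the set of continuous functions $q:[0,\infty]\to(0,\infty)$ such that
\begin{equation}\label{eq:Q}
w(u):=\int_0^uq\le u\qquad\text{for all }u\ge1 .
\end{equation}

\begin{proposition}\label{prop:finite}
Let $q\in\mathcal Q$, $q_*=\min q$, $0<\lambda<q_*/b$ and $\beta=(1-\lambda b/q_*)^{-1}$. For every strategy and every $x>0$, with probability at least $1-e^{-x}$,
\[
\log M_t\le\beta^2\,\Gamma_t(1/q)+x/\lambda\qquad\text{for all }t\ge0 .
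\]
\end{proposition}

\begin{proof}
Put $v(u)=\int_1^udy/w(y)$. Then $v''=-qv'^2$ and $uv'(u)\le1/q_*$. By \eqref{eq:Q}, $v'(1)\ge1$ and $v(u)\ge\log u$ for $u\ge1$. Note also that $1/(q-\lambda)\le\beta/q$. Define
\[
\Phi=\log M+v(V),\qquad R=\int\frac{v'(V_-)}{M_-}\,dX,\qquad J=R+[R,L].
\]
Integration by parts gives
\[
dJ=\frac{v'(V_-)}{M_-Y_-}\,(dZ-X_-\,dY),
\]
so $J$ is a local supermartingale. Since $X>0$,
\begin{equation}\label{eq:dJ}
\Delta J=v'(V_-)\frac{Y}{Y_-}\frac{\Delta X}{M_-}>-\frac b{q_*},
\qquad\text{hence}\qquad 1+\lambda\Delta J>1/\beta .
\end{equation}
Therefore $\mathcal E(\lambda J)$ is a positive local supermartingale.

Apply It\^o's formula to $\Phi$ as a function of $(X,M)$. The continuous part of $M$ increases only when $V=1$, where $\partial_M\Phi=(1-v'(1))/M\le0$. Substituting $R=J-[R,L]$, we get
\begin{align}
\Phi_t-\frac1\lambda\log\mathcal E(\lambda J)_t\le{}&-\langle R^c,L^c\rangle_t-\frac12\int_0^t(q(V_-)-\lambda)\,d\langle R^c\rangle\notag\\
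&+\sum_{s\le t}\Big(\Delta\Phi_s-\frac1\lambda\log(1+\lambda\Delta J_s)\Big).\label{eq:ito}
\end{align}
Completing the square, the first line on the right is at most
\[
\frac12\int_0^t\frac{d\langle L^c\rangle}{q(V_-)-\lambda}\le\frac{\beta}{2}\int_0^t\frac{d\langle L^c\rangle}{q(V_-)} .
\]

Now fix a jump time and let $\psi(\theta)=v(U^\theta)-v(U^0)$. We have $\Delta\Phi\le\psi(1)$: there is equality if $U^1\le1$, and otherwise we use $\log U^1\le v(U^1)$. Differentiation gives $\psi'(0)=\Delta J$. Since $U^\theta Y^\theta$ and $Y^\theta$ are affine in $\theta$, we have $U''=-2\ell U'$, whence
\[
\psi''=-q(U)\psi'^2-2\ell\psi' .
\]
For $\Psi=e^{\lambda\psi}$, completing the square again gives
\[
\Psi''=\lambda\Psi\big(-(q(U)-\lambda)\psi'^2-2\ell\psi'\big)\le\omega\Psi,\qquad \omega=\frac{\lambda\beta\,\ell^2}{q(U)} .
\]
Let $\Omega=\int_0^1(1-\theta)\omega\,d\theta=\lambda\beta\,\Delta\Gamma(1/q)$. There are two cases.

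If $\Delta J\ge0$, Taylor's formula gives $\Psi(\theta)\le1+\lambda\Delta J+\int_0^\theta(1-\theta')\omega\Psi\,d\theta'$. Gronwall's lemma yields $\Psi(1)\le(1+\lambda\Delta J)e^\Omega$.

If $\Delta J<0$, then $U^\theta$ decreases, so $\Psi\le1$. By Taylor's formula and \eqref{eq:dJ},
\[
\Psi(1)\le1+\lambda\Delta J+\Omega\le(1+\lambda\Delta J)e^{\beta\Omega}.
\]

In both cases the corresponding summand in \eqref{eq:ito} is at most $\beta^2\Delta\Gamma(1/q)$. Hence
\[
\Phi_t\le\beta^2\Gamma_t(1/q)+\lambda^{-1}\log\mathcal E(\lambda J)_t .
\]
Finally, $\log M_t$ equals $\Phi_s$ or $\Phi_{s-}$ for some $s\le t$, and $\Gamma_t(1/q)$ is nondecreasing. Ville's inequality concludes the proof.
\end{proof}

\subsection{Choosing the test function: proof of Theorem \ref{th:1}}
Apply Proposition \ref{prop:finite} to a countable uniformly dense subset of $\mathcal Q$ and to rational $\lambda$. Divide by $G_t$, pass to the limit, and let $\lambda\to0$. Outside one null set, every limit point satisfies
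\begin{equation}\label{eq:dual}
\rho\le\int\frac{d\nu}{q}\qquad\text{for all }q\in\mathcal Q .
\end{equation}
By increasing approximation, \eqref{eq:dual} extends to lower semicontinuous $q:[0,\infty]\to(0,\infty]$ that satisfy \eqref{eq:Q}.

Let $m=\int_0^1\sqrt p$ and $0<\delta<1/2$. Define $q_0=(1-2\delta)(\sqrt p+\delta)/(m+\delta)$ on $[0,1]$, except that $q_0=\infty$ on a Lebesgue-null set carrying the singular part of $\nu$ on $[0,1]$. Set $q_0=1$ on $(1,1+\delta)$. Then $\int_0^{1+\delta}q_0=1-\delta$.

By the Vitali--Carath\'eodory theorem, $q_0$ has a lower semicontinuous majorant $q$ on $[0,1+\delta)$ with integral at most $1$. Extend $q$ by the value $1$ on $[1+\delta,\infty]$. It remains lower semicontinuous and satisfies \eqref{eq:Q}. So \eqref{eq:dual} gives
\[
\rho\le\frac{m(m+\delta)}{1-2\delta}+\kappa .
\]
Let $\delta\to0$. \qed

\section{The second mechanism: betting on avalanches}

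The idea is that a departure from $\zeta$ can be bet upon, and nobody can outgrow $\Xh$. The bets are Az\'ema--Yor martingales. That a growth deficit is a relative entropy is a theme going back to Kelly; see Sharma (2026) for a recent account.

\subsection{A self-financing bet}
Call $r$ a \emph{step function} if $r=r_j>0$ on $[s_j,s_{j+1})$, where $0=s_0<s_1<\dots<s_k<s_{k+1}=\infty$ and $r_0=1$. Put
\[
f_j=\int_{s_{j+1}}^\infty(r-r_j)\,d\zeta,\qquad\gamma_j=r_j-f_j,\qquad A=f_0=\int(r-1)\,d\zeta ,
\]
so that $f_k=0$. For finite $s>0$ in $[s_j,s_{j+1}]$,
\begin{equation}\label{eq:match}
r_j+f_js=s\int_s^\infty r\,d\zeta>0 .
\end{equation}
We say that $X$ is in \emph{regime} $j$ when the maximum of $D$ so far in the current avalanche lies in $[s_j,s_{j+1})$. At records the regime is $0$. Let $\Pi_t$ be the product of $r(\text{size})$ over the avalanches ended by time $t$. In regime $j$, define
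\begin{equation}\label{eq:W}
W=\Pi M^{-A}X\,(r_j+f_jD)=\Pi M^{-A}(\gamma_jX+f_jM).
\end{equation}

\begin{lemma}\label{lem:W}
In the continuous case, $WY$ is a positive local martingale.
\end{lemma}

\begin{proof}
The affine function $r_j+f_jD$ is positive at $D=0$ and, by \eqref{eq:match}, throughout regime $j$. By continuity of $D$, the regime changes finitely often on bounded time intervals. The process $W$ is continuous at these changes. When $D$ reaches a new level $s_j$, this follows from \eqref{eq:match}. When an avalanche ends, the factor $r_j$ simply passes into $\Pi$.

In regimes $j\ge1$, $M$ is constant. In regime $0$,
\[
\partial_MW=\Pi A(1-A)M^{-A-1}(M-X),
\]
which vanishes where $M$ increases. So $dW=K\,dX$, with $K=\Pi M^{-A}\gamma_j$ locally bounded. Therefore $d(WY)=K\,dZ+(W-KX)\,dY$.
\end{proof}

\subsection{Proof of Theorem \ref{th:2}}
By Lemma \ref{lem:W} and Ville's inequality, $W/\Xh$ has bounded paths. At the last record time before $t$, $W$ equals $\Pi_tM_t^{1-A}$. With $\varphi=\log r$, Lemma \ref{lem:clock} therefore gives
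\begin{equation}\label{eq:bet}
\Big(1+\int\varphi\,d\mu_t-\int(e^\varphi-1)\,d\zeta\Big)\log M_t\le\sup_{s\le t}\log\Xh_s+O(1)=(1+o(1))G_t .
\end{equation}
This holds almost surely for all step functions with rational breakpoints and values. Taking $r=2$ on $[\delta,\infty)$ shows that $\mu_{t_n}([\delta,\infty])$ stays bounded whenever $\rho_{t_n}\to\rho>0$. In particular, limit points $\mu$ exist. By uniform approximation, each of them satisfies
\[
\int\varphi\,d\mu-\int(e^\varphi-1)\,d\zeta\le\frac1\rho-1
\]
for all continuous $\varphi$ on $(0,\infty]$ vanishing near $0$. Lusin's theorem extends this to bounded Borel $\varphi$ vanishing near $0$.

Large multiples of indicators of $\zeta$-null sets show that $\mu=r\zeta$ for some density $r$. Now take $\varphi$ equal to $\log r$ truncated to $[-n,n]$ on $[1/n,\infty)$, and zero elsewhere. The integrand $r\varphi-e^\varphi+1$ is nonnegative and increases to $h(r)$ as $n\to\infty$. Hence $H(\mu)\le1/\rho-1$. \qed

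\section{From bounds to strategies: proof of Theorem \ref{th:3}}

Since $\Xh$ is continuous, the Dambis--Dubins--Schwarz theorem gives $\log\Xh=G+\sqrt2B_G$ for a Brownian motion $B$. Read in the clock $G$, each strategy below is a fixed adapted functional of $B$. We first treat regular targets, and then glue strategies together.

\subsection{Regular drawdown laws}
Let $p$ be a positive Lipschitz probability density on $[0,1]$, and let $q=\sqrt p/\int_0^1\sqrt p$. Define $w$ and $v$ on $(0,1]$ as in Proposition \ref{prop:finite}. Then $w(1)=1$, and $v$ maps $(0,1]$ onto $(-\infty,0]$. The function $\sigma=1/q\circ v^{-1}$ is bounded and bounded away from zero. It is Lipschitz because $(v^{-1})'=w\circ v^{-1}\le1$. Hence
\[
d\Phi=\sigma(\Phi-\Phi^*)\,d\log\Xh,\qquad\Phi_0=0,\qquad\Phi_t^*=\sup_{s\le t}\Phi_s,
\]
has a unique strong solution, its coefficient being a Lipschitz functional of the path (Protter 2005, Chapter V).

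Put $X=e^{\Phi^*}v^{-1}(\Phi-\Phi^*)$, so that $M=e^{\Phi^*}$. In It\^o's formula the $d\Phi^*$ terms cancel because $w(1)=1$, and
\[
dX=M\frac{w(V)}{q(V)}\Big(d\log\Xh+\tfrac12d\langle\log\Xh\rangle\Big)=M\frac{w(V)}{q(V)}\frac{d\Xh}{\Xh}.
\]
This is the rule \eqref{eq:rule}.

In the clock $G$, $z=\Phi-\Phi^*$ is a diffusion reflected at $0$, with generator $\sigma^2\partial_z^2+\sigma\partial_z$. Its speed density $\sigma^{-2}\exp\int dz/\sigma$ is proportional to $(q^2w)\circ v^{-1}$. In the variable $V$ it becomes proportional to $q^2$, and hence to $p$. The ergodic theorem for one-dimensional diffusions with finite speed measure (It\^o \& McKean 1965) gives $\nu_t\to p\,du$.

Moreover, $\Phi_t-\Gamma_t(1/q)$ is a local martingale with bracket $O(G_t)$. Thus $\Phi_t/G_t\to\int_0^1p/q=F(p\,du)$. The same limit holds for $\Phi^*_t/G_t$, so $z_t=o(G_t)$. Since $0\ge\log V\ge(\max q)\,z$, it also holds for $\log X_t/G_t$.

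\subsection{Regular avalanche laws}
Let $r$ be a step function with $A=0$ and all $\gamma_j\ne0$. Define $X$, regime by regime, by solving the affine equation $W=\Xh$ in \eqref{eq:W}. Each regime ends in finite time:
\begin{itemize}
\item In regime $0$, $X=\Xh/\Pi$ until $D$ reaches $s_1$. A Brownian motion with drift has drawdowns of every size.
\item In a regime $1\le j<k$, $M$ is frozen and $X$ is affine in $\Xh$ until $D$ reaches $0$ or $s_{j+1}$. By \eqref{eq:match}, this is the exit of $\Xh$ from a compact subinterval of $(0,\infty)$.
\item In regime $k$, $X=\Xh/(\Pi r_k)$ until $X$ returns to $M$, and $\Xh\to\infty$.
\end{itemize}
The successive cycles that start in regime $0$ are i.i.d.\ in the clock $G$, with positive durations and positive gains of $\log M$. So $X$ is defined for all times, is positive and continuous, and $M\to\infty$. It is self-financing, with $dX=d\Xh/(\Pi\gamma_j)$.

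Apply Lemma \ref{lem:W} to this $X$ with another step function $re^\psi$, and call the resulting process $W'$. Then $W'/W=W'/\Xh$ has bounded paths. Evaluating this ratio at record times gives
\[
\limsup_t\int\psi\,d\mu_t\le\int(e^\psi-1)\,r\,d\zeta .
\]
Replacing $\psi$ by $\pm\delta\psi$ and letting $\delta\to0$ gives $\int\psi\,d\mu_t\to\int\psi\,r\,d\zeta$. Thus $\mu_t\to r\zeta$. Since $A=0$, we also get $\log\Pi_t/\log M_t\to\int r\log r\,d\zeta=H(r\zeta)$.

By \eqref{eq:W}, $\log\Xh=\log M+\log V+\log\Pi+O(1)$. Outside regime $k$, $V\ge1/(1+s_k)$. In regime $k$, $V_t\ge\Xh_t/(r_k\sup_{s\le t}\Xh_s)$. So $\log V_t=o(G_t)$ by Lemma \ref{lem:clock}, and $\log X_t/G_t\to1/(1+H(r\zeta))$.

\subsection{Arbitrary laws: approximation and gluing}
For (a), let $\nu^n=P_{1/n}\nu$, where $P$ is the Neumann heat semigroup on $[0,1]$. These laws have smooth positive densities and converge to $\nu$. The density of $\nu^n$ is at least $P_{1/n}p$, and $\sqrt{P_{1/n}p}\ge P_{1/n}\sqrt p$ by Jensen's inequality. As $P$ preserves Lebesgue integrals, $F(\nu^n)\ge F(\nu)$.

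For (b), replace the density $r$ of $\mu$ by $1$ on $(0,1/n)$, and by its $\zeta$-averages on the cells of a finite partition of $[1/n,\infty]$ whose mesh in the variable $1/s$ tends to zero. By Jensen's inequality, $H$ does not increase. An arbitrarily small generic increase of $r_1,\dots,r_k$ makes these values positive and all $\gamma_j$ nonzero, including $\gamma_0=1-A$.

If $A\ne0$, reset $r=1-2\delta A$ on $[\delta,2\delta)$, with $\delta$ small. The new step function has $\int(r-1)\,d\zeta=0$, and $H$ increases by $O(\delta A^2)$. The three cells below $1/n$ have coefficients $\gamma$ equal to $1$, $1-2A-2\delta A$ and $1-A$, all nonzero for small $\delta$. The other coefficients are unchanged. We obtain regular laws $\mu^n\to\mu$ with $\limsup H(\mu^n)\le H(\mu)$.

In either case, pass to a subsequence along which the efficiencies of the corresponding strategies converge. Their limit is at least the value claimed in Theorem \ref{th:3}.

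Choose a countable convergence-determining family of test functions. For the $n$th strategy, list the following quantities as functions $a_n^i(x)$ of the clock time $x$: $\log X$, $\log M$, and the values of $\Gamma$ on the test functions in case (a), or the sums of the test functions over completed avalanches in case (b). Each is locally bounded, and $a_n^i(x)/x$ converges almost surely to a constant $\alpha_n^i$. So there are constants $C_n\ge1$ such that, with probability at least $1-2^{-n}$,
\[
|a_n^i(x)-\alpha_n^ix|\le x/n+C_n\qquad\text{for all }x\ge0,\ i\le n .
\]
Run strategy $n$, scaled to current wealth, for a clock time $n(C_1+\dots+C_{n+1})$ and then until its next record. Then switch to strategy $n+1$.

Because switches occur at records, all the listed quantities add up over the blocks. By the strong Markov property and the Borel--Cantelli lemma, the displayed bounds hold in all but finitely many blocks. During block $n$, the total clock time $x$ is at least $(n-1)(C_1+\dots+C_n)$, so the accumulated error in each quantity is $o(x)$. Each quantity, divided by $x$, therefore converges to $\lim_n\alpha_n^i$.

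The glued strategy thus has the required limit law, and at least the claimed efficiency. Theorems \ref{th:1} and \ref{th:2} force equality. \qed

\section{Mandelbrot's variational legacy: what is proved and what is not}

Mandelbrot obtained a Zipf law as the solution of an optimization problem. For growing wealth we have found a converse with an exact error term: every departure from Zipf's law is paid for, in Hellinger affinity for the time spent under water and in relative entropy for avalanches.

Three limits should be kept in mind. First, the laws are stated in market time. If the Sharpe ratio is bounded and $G$ grows at least linearly, lower bounds on the time spent under water transfer to calendar time up to a constant factor, but the exact formulas need not. Second, with jumps we have proved only the inequality of Theorem \ref{th:1}. The Kelly portfolio attains it, but we do not claim that every law is attainable in a given jump market. Third, efficiency here means growth of wealth, and fragility means drawdown. Prices may be generated by any feedback mechanism compatible with \eqref{eq:ass}, yet the theorems do not describe how crises propagate between agents. That part of Bouchaud's conjecture remains open.

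\newpage
\section*{References (selected)}
\small
\begin{itemize}\setlength{\itemsep}{0pt}
\item[] Angoshtari, B., Bayraktar, E. \& Young, V.~R. (2015). Minimizing the expected lifetime spent in drawdown under proportional consumption. arXiv:1508.01914.
\item[] Az\'ema, J. \& Yor, M. (1979). Une solution simple au probl\`eme de Skorokhod. \emph{S\'eminaire de Probabilit\'es XIII}.
\item[] Bouchaud, J.-P. (2026a). Mandelbrot, financial markets and the origins of ``econophysics''. arXiv:2602.02078.
\item[] Bouchaud, J.-P. (2026b). Non-equilibrium economics: a physicist's point of view. arXiv:2607.09620.
\item[] Brinker, L.~V. (2021). Minimal expected time in drawdown through investment for an insurance diffusion model. \emph{Risks} 9.
\item[] Busseti, E., Ryu, E.~K. \& Boyd, S. (2016). Risk-constrained Kelly gambling. arXiv:1603.06183.
\item[] Carlson, J.~M. \& Doyle, J. (1999). Highly optimized tolerance: a mechanism for power laws in designed systems. \emph{Phys. Rev. E} 60.
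\item[] Carraro, L., El Karoui, N. \& Ob\l\'oj, J. (2012). On Az\'ema--Yor processes, their optimal properties and the Bachelier--drawdown equation. \emph{Ann. Probab.} 40.
\item[] Cherny, V. \& Ob\l\'oj, J. (2013). Portfolio optimisation under non-linear drawdown constraints in a semimartingale financial model. \emph{Finance Stoch.} 17.
\item[] Cvitani\'c, J. \& Karatzas, I. (1995). On portfolio optimization under ``drawdown'' constraints. \emph{IMA Vol. Math. Appl.} 65.
\item[] Grossman, S.~J. \& Zhou, Z. (1993). Optimal investment strategies for controlling drawdowns. \emph{Math. Finance} 3.
\item[] Hsieh, C.-H. (2026). On control of drawdown: robust invariance and optimality. arXiv:2609.23272.
\item[] It\^o, K. \& McKean, H.~P. (1965). \emph{Diffusion Processes and their Sample Paths}. Springer.
\item[] Kardaras, C., Ob\l\'oj, J. \& Platen, E. (2017). The num\'eraire property and long-term growth optimality for drawdown-constrained investments. \emph{Math. Finance} 27, 68--95.
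\item[] Kelly, J.~L. (1956). A new interpretation of information rate. \emph{Bell Syst. Tech. J.} 35.
\item[] Klass, M.~J. \& Nowicki, K. (2005). The Grossman and Zhou investment strategy is not always optimal. \emph{Statist. Probab. Lett.} 74.
\item[] Lehoczky, J.~P. (1977). Formulas for stopped diffusion processes with stopping times based on the maximum. \emph{Ann. Probab.} 5.
\item[] Mandelbrot, B. (1953). An informational theory of the statistical structure of language. In \emph{Communication Theory}. Butterworths.
\item[] Maslov, S. \& Zhang, Y.-C. (1999). Probability distribution of drawdowns in risky investments. \emph{Physica A} 262; arXiv:cond-mat/9808295.
\item[] Protter, P. (2005). \emph{Stochastic Integration and Differential Equations}, 2nd ed. Springer.
\item[] Sekine, J. \& Wunsch, M. (2026). Minimizing benchmark-relative drawdown duration via occupation time penalization. arXiv:2607.11335.
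\item[] Sharma, A.~S. (2026). Objective and subjective entropy measures of portfolio suboptimality. arXiv:2607.09505.
\end{itemize}

\end{document}
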